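\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\mat}[1]{\mathbb{#1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\Es}{E_\mathrm{s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\title{On the Hypercube Theorem for BICM:\\ A Short Proof Based on L-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agrell and Alvarado proved that bit-interleaved coded modulation (BICM) with equally likely symbols attains the Shannon limit $-1.59$~dB precisely when the constellation is a linear projection of a hypercube. A short, self-contained proof of this theorem is given for every labeling and dimension, with or without fading. The information carried by a bit is written as the mean of a function of its L-value, and this function is quadratic at the origin. One derivative of the L-value therefore determines the capacity at low signal-to-noise ratio, and the theorem follows by expanding a square. Neither an asymptotic result on the coded modulation capacity nor the Hadamard transform is used, and the fading needs only a finite second moment. Brief proofs are also given of the known consequences for the standard alphabets and of the known extension to probabilistic shaping.
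\end{abstract}

\section{Introduction}

Since Shannon's work \cite{Shannon}, it has been known that reliable communication in Gaussian noise requires a received energy per bit of at least $N_0\ln 2$. The corresponding ratio, $-1.59$~dB, is called the Shannon limit (SL). At low signal-to-noise ratio (SNR), any zero-mean alphabet approaches it if the receiver treats each symbol as a whole \cite{Verdu}. In bit-interleaved coded modulation (BICM) \cite{Zehavi,Caire}, the receiver instead computes a separate log-likelihood ratio, or L-value, for each bit of the label, and this may put the SL out of reach.

Martinez \emph{et al.} \cite{Martinez} calculated the low-SNR slope of the BICM capacity and found a loss for Gray-labeled pulse amplitude modulation (PAM) and quadrature amplitude modulation (QAM). Stierstorfer and Fischer \cite{Stierstorfer} showed that the loss disappears with the natural binary code (NBC). Agrell and Alvarado \cite[Th.~12]{AA} then characterized all constellations with equally likely symbols that attain the SL, which they called first-order optimal (FOO): they are the linear projections of a hypercube. They later extended the result to biased bits by means of an additional transform \cite{AA2}. Recently, Zeitz \emph{et al.} \cite{Zeitz} obtained the hypercube condition for a channel with one-bit quantization.

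The proof in \cite{AA} first writes the BICM capacity in terms of differences of coded modulation (CM) capacities, following \cite[Prop.~1]{Martinez}. Each CM capacity is then expanded using a theorem of Prelov and Verd\'u \cite[Th.~3]{Prelov}, which carries the analytic burden and requires a tail condition on the fading. Finally, the terms that survive the subtraction are rearranged and, after a reduction to the NBC, identified as coefficients of a Hadamard transform. The derivation in \cite{AA2} builds on this one, and \cite{Zeitz} starts from the same decomposition.

In this paper, we bypass the CM capacity and work with the L-values. A small L-value $\lambda$ contributes about $\lambda^2/8$ nats, and at low SNR each L-value is, to first order, the output of a matched filter. These two observations give the slope directly, and the only limit theorem needed is dominated convergence. The vectors to which the filters are matched form the least-squares fit of the alphabet by its labels, from which the characterization is immediate. The complete proof consists of Theorems~\ref{th:bit} and~\ref{th:main}.

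The characterization and the value of the slope are due to the authors cited above; our contribution is the proof. Its ingredients also have precedents. Mutual information was computed from L-values by Land \emph{et al.} \cite{Land}. That weak-signal information is governed by the mean square of a log-likelihood derivative is classical, see Ibragimov and Khas'minskii \cite{IK}. Our last step is Bessel's identity, which is the part of Parseval's theorem that \cite{AA} really needs, and the closeness of an alphabet to a linear image of its labels appears as a design criterion in \cite{KA,Zeitz}. No result from these works is assumed below.

\section{Preliminaries}

\subsection{Notation Convention}

Row vectors are set in boldface and matrices in blackboard bold. We write $\ip{\cdot}{\cdot}$ for the inner product, $\circ$ for the element-wise product, and $\|\cdot\|$ for the Euclidean norm of a vector or the Frobenius norm of a matrix. Expectation is denoted by $\E$. Information is measured in nats.

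\subsection{Labelings and Constellations}

Let $M=2^m$ with $m\ge1$. An \emph{alphabet} is a nonzero real $M\times N$ matrix $\mat{X}$ with rows $\mb{x}_0,\ldots,\mb{x}_{M-1}$, which need not be distinct. A \emph{labeling} is an $M\times m$ matrix $\mat{L}=(c_{i,k})$ whose rows list each word of $\{0,1\}^m$ once. The pair $[\mat{X},\mat{L}]$ is called a \emph{constellation}.

Let $\mat{Q}$ be the matrix with entries\footnote{In \cite{AA}, the columns of $\mat{Q}$ are listed in the opposite order. This only reverses the rows of the matrix $\mat{V}$ in Theorem~\ref{th:main}.} $q_{i,k}=(-1)^{c_{i,k}}$. Its rows are the vertices of the hypercube $\{\pm1\}^m$. Hence, whatever the labeling, each column sums to zero and
\begin{equation}\label{eq:orth}
\mat{Q}^\T\mat{Q}=M\mat{I}.
\end{equation}
We define the $m\times N$ matrix
\begin{equation}\label{eq:V}
\mat{V}\triangleq\frac1M\mat{Q}^\T\mat{X},\qquad\text{with rows}\quad
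\mb{v}_k=\frac1M\sum_{i=0}^{M-1}q_{i,k}\mb{x}_i,\quad k=0,\ldots,m-1.
\end{equation}

\subsection{System Model}

The bits $C_0,\ldots,C_{m-1}$ are independent and, except in Sec.~\ref{sec:shaping}, uniform. The symbol $\mb{X}$ that has these bits as its label is transmitted, and the receiver observes $\mb{H}$ and
\[
\mb{Y}=\mb{H}\circ\mb{X}+\mb{Z}.
\]
The bits, the fading $\mb{H}$, and the noise $\mb{Z}$ are mutually independent, and $\mb{Z}$ has independent zero-mean Gaussian entries of variance $N_0/2$. The entries of $\mb{H}$ are real and may be dependent. We assume only that they have a common second moment $\gamma\in(0,\infty)$. This covers all channels considered in \cite{AA}, including the nonfading channel $\mb{H}=[1,\ldots,1]$.

The symbol energy is $\Es\triangleq\E\|\mb{X}\|^2$, which for uniform bits equals $\|\mat{X}\|^2/M$, and $\SNR\triangleq\gamma\Es/N_0$. The \emph{BICM capacity} and its first-order coefficient are
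\[
\mathsf{I}^\mathrm{BI}\triangleq\sum_{k=0}^{m-1}I(C_k;\mb{Y}|\mb{H}),\qquad
\alpha\triangleq\lim_{\SNR\to0}\frac{\mathsf{I}^\mathrm{BI}}{\SNR},
\]
where $N_0\to\infty$ with everything else fixed. The existence of the limit is part of Theorem~\ref{th:bit}. The ratio of received energy per bit to $N_0$ tends to $(\ln2)/\alpha$, so a constellation is called \emph{FOO} if $\alpha=1$. Measured in bits, this is the condition $\alpha=\log_2\mathrm{e}$ of \cite{AA}.\footnote{There, $\alpha$ is introduced through the expansion $\mathsf{I}^\mathrm{BI}=\alpha\,\SNR+O(\SNR^2)$. The order of the remainder plays no role in the characterization. For completeness, it is verified in the Appendix under the assumptions of \cite{AA}.}

\section{The L-values at Low SNR}

In this section, we find the slope for one bit position.

\begin{theorem}[Slope of one bit]\label{th:bit}
For $k=0,\ldots,m-1$,
\[
\lim_{\SNR\to0}\frac{I(C_k;\mb{Y}|\mb{H})}{\SNR}=\frac{\|\mb{v}_k\|^2}{\Es}.
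\]
\end{theorem}

\begin{IEEEproof}
Put $t\triangleq\sqrt{2/N_0}$, so that $\SNR=\gamma\Es t^2/2$. Write $\mb{Z}=\mb{W}/t$ with a fixed standard Gaussian vector $\mb{W}$, and let $\mb{D}_i\triangleq\mb{H}\circ(\mb{X}-\mb{x}_i)$. The likelihood of symbol $i$ is proportional to $\exp(-\|\mb{W}+t\mb{D}_i\|^2/2)$. Cancelling the common factor $\exp(-\|\mb{W}\|^2/2)$, the L-value of bit $k$ is
\begin{equation}\label{eq:L}
\Lambda(t)=\ln\frac{\sum_{i:\,c_{i,k}=0}e^{a_i(t)}}{\sum_{i:\,c_{i,k}=1}e^{a_i(t)}},\qquad
a_i(t)\triangleq-t\ip{\mb{W}}{\mb{D}_i}-\frac{t^2}{2}\|\mb{D}_i\|^2 .
\end{equation}
The posterior probability of $C_k=0$ is $e^\Lambda/(1+e^\Lambda)$. Since the mutual information is $\ln 2$ minus the mean entropy of the posterior,
\begin{equation}\label{eq:phi}
I(C_k;\mb{Y}|\mb{H})=\E\,\varphi(\Lambda(t)),\qquad
\varphi(\lambda)\triangleq\ln2-\ln(1+e^\lambda)+\frac{\lambda e^\lambda}{1+e^\lambda}.
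\end{equation}
Clearly $\varphi\le\ln2$. Moreover, $\varphi(0)=0$ and $\varphi'(\lambda)=\lambda/(4\cosh^2(\lambda/2))$, so $0\le\varphi(\lambda)\le\lambda^2/8$, and $\varphi(\lambda)\sim\lambda^2/8$ as $\lambda\to0$.

At $t=0$, both sums in \eqref{eq:L} equal $M/2$. Hence $\Lambda(0)=0$ and
\[
\Lambda'(0)=\frac2M\sum_{i=0}^{M-1}q_{i,k}\ip{\mb{W}}{\mb{H}\circ(\mb{x}_i-\mb{X})}=2\ip{\mb{W}}{\mb{H}\circ\mb{v}_k},
\]
where $\mb{X}$ drops out because $\sum_iq_{i,k}=0$. Thus, for every realization,
\begin{equation}\label{eq:point}
\lim_{t\to0}\frac{\varphi(\Lambda(t))}{t^2}=\frac12\ip{\mb{W}}{\mb{H}\circ\mb{v}_k}^2 .
\end{equation}

To take expectations, let $D\triangleq\max_i\|\mb{D}_i\|$. It is independent of $\mb{W}$ and at most a constant times $\|\mb{H}\|$. By \eqref{eq:L}, $|\Lambda(t)|\le2\max_i|a_i(t)|\le2tD\|\mb{W}\|+t^2D^2$. Using $\varphi(\lambda)\le\lambda^2/8$ if $tD\le1$, and $\varphi\le\ln 2$ if $tD>1$, we get
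\begin{equation}\label{eq:dom}
0\le\frac{\varphi(\Lambda(t))}{t^2}\le D^2(1+\|\mb{W}\|)^2 .
\end{equation}
The right-hand side has finite mean, so dominated convergence in \eqref{eq:point} yields
\[
\lim_{t\to0}\frac{I(C_k;\mb{Y}|\mb{H})}{t^2}=\frac12\E\|\mb{H}\circ\mb{v}_k\|^2=\frac\gamma2\|\mb{v}_k\|^2 .
\]
Dividing by $\SNR/t^2=\gamma\Es/2$ gives the claim.
\end{IEEEproof}

\section{FOO Constellations}

\subsection{The Hypercube Theorem}

\begin{theorem}[Hypercube theorem {\cite[Th.~12]{AA}}]\label{th:main}
A constellation with equally likely symbols is FOO if and only if $\mat{X}=\mat{Q}\mat{V}$ for some $m\times N$ matrix $\mat{V}$. More precisely, with $\mat{V}$ given by \eqref{eq:V},
\begin{equation}\label{eq:main}
\alpha=1-\frac{\|\mat{X}-\mat{Q}\mat{V}\|^2}{\|\mat{X}\|^2}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Summing Theorem~\ref{th:bit} over $k$ gives $\alpha=M\|\mat{V}\|^2/\|\mat{X}\|^2$. By \eqref{eq:orth} and \eqref{eq:V},
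\[
\|\mat{X}-\mat{Q}\mat{V}\|^2=\|\mat{X}\|^2-2M\|\mat{V}\|^2+M\|\mat{V}\|^2=\|\mat{X}\|^2-M\|\mat{V}\|^2,
\]
which proves \eqref{eq:main}. Thus $\alpha=1$ implies $\mat{X}=\mat{Q}\mat{V}$. Conversely, if $\mat{X}=\mat{Q}\mat{V}'$ for some $\mat{V}'$, then $\mat{V}=\mat{Q}^\T\mat{Q}\mat{V}'/M=\mat{V}'$, and \eqref{eq:main} gives $\alpha=1$.
\end{IEEEproof}

This completes the proof of the main result. In words, the loss $1-\alpha$ is the fraction of the energy that remains after the best linear fit of the symbols by their signed bits.

\begin{example}[Gray-labeled 4-PAM]
Let $\mat{X}=[-3,-1,1,3]^\T$ have the labels $00,01,11,10$. Then $\mat{V}=[-2,0]^\T$ and $\mat{X}-\mat{Q}\mat{V}=[-1,1,-1,1]^\T$. Hence $\alpha=1-4/20=4/5$, in agreement with \cite{Martinez}.
\end{example}

\subsection{Consequences for the Standard Alphabets}

The next two results were established in \cite[Sec.~V-B]{AA}. They too admit brief proofs.

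For $M=M'M''$, the rectangular QAM alphabet consists of the points $[2a-M'+1,\,2b-M''+1]$, where $a$ and $b$ are integers with $0\le a<M'$ and $0\le b<M''$. The NBC labels such a point by the binary digits of $a$ followed by those of $b$. PAM is the case $M''=1$.

\begin{corollary}[PAM and QAM]
A PAM or rectangular QAM constellation is FOO if and only if its labeling is the NBC, up to permutations and inversions of bit positions.
\end{corollary}

\begin{IEEEproof}
These operations permute and negate columns of $\mat{Q}$, so they preserve the condition in Theorem~\ref{th:main}. The NBC satisfies it, since $a=\sum_ja_j2^j$ implies $2a-M'+1=-\sum_j(-1)^{a_j}2^j$, and similarly for $b$.

Conversely, let $\mat{X}=\mat{Q}\mat{V}$, with the bits inverted so that $a=b=0$ has the all-zero label. Then the point labeled $c_0,\ldots,c_{m-1}$ has $[a,b]=\sum_kc_k\mb{u}_k$, where $\mb{u}_k\triangleq-\mb{v}_k$. The subset sums of the $\mb{u}_k$ therefore list each admissible pair $[a,b]$ exactly once. In particular, each $\mb{u}_k$ is a nonzero vector of nonnegative integers.

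Let $j\ge0$ with $2^j<M'$, and suppose that $[2^l,0]$ occurs among the $\mb{u}_k$ for every $l<j$. These $j$ vectors generate exactly the pairs $[a,0]$ with $a<2^j$, so by uniqueness no other $\mb{u}_k$ is such a pair. The sum representing $[2^j,0]$ must contain a further vector, which by nonnegativity can only be $[2^j,0]$ itself. By induction, $[1,0],[2,0],\ldots,[M'/2,0]$ all occur, and likewise $[0,1],[0,2],\ldots,[0,M''/2]$. This accounts for all $m$ vectors, so the bits are the binary digits of $a$ and $b$ in some order.
\end{IEEEproof}

\begin{corollary}[Constant energy]
A constellation whose symbols have equal energies is FOO if and only if $\mat{X}=\mat{Q}\mat{V}$ for a matrix $\mat{V}$ with orthogonal rows. In particular, no labeling makes $M$-ary phase shift keying FOO for $M>4$.
\end{corollary}

\begin{IEEEproof}
Sufficiency is contained in Theorem~\ref{th:main}. If $\mat{X}=\mat{Q}\mat{V}$, then for $k\ne l$, averaging over the hypercube gives
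\[
\frac1M\sum_{i=0}^{M-1}q_{i,k}q_{i,l}\|\mb{x}_i\|^2=2\ip{\mb{v}_k}{\mb{v}_l}.
\]
For equal energies, the left-hand side vanishes by \eqref{eq:orth}. If the symbols are also distinct, no $\mb{v}_k$ is zero, and hence $m\le N$. For phase shift keying, $N=2$.
\end{IEEEproof}

\subsection{Biased Bits}\label{sec:shaping}

The same argument proves the main result of \cite{AA2}.

\begin{theorem}[Probabilistic shaping \cite{AA2}]
Let the bits be independent with $p_k\triangleq\Pr\{C_k=0\}\in(0,1)$. Then the constellation is FOO if and only if $\E\mb{X}=\mb{0}$ and $\mb{X}$ is an affine function of the bits.
\end{theorem}

\begin{IEEEproof}
Let $\sigma_k^2\triangleq p_k(1-p_k)$ and $\mb{\mu}_{k,u}\triangleq\E[\mb{X}|C_k=u]$. The standardized bits $Q_k\triangleq(1-p_k-C_k)/\sigma_k$ have zero mean and are orthonormal. We replace \eqref{eq:V} by
\[
\mb{v}_k\triangleq\E[Q_k\mb{X}]=\sigma_k(\mb{\mu}_{k,0}-\mb{\mu}_{k,1}).
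\]
In \eqref{eq:L}, each term is now weighted by the conditional probability of symbol $i$ given $C_k=c_{i,k}$. The weights in each sum add up to one, so $\Lambda(0)=0$, $|\Lambda(t)|\le2\max_i|a_i(t)|$, and $\Lambda'(0)=\ip{\mb{W}}{\mb{H}\circ(\mb{\mu}_{k,0}-\mb{\mu}_{k,1})}$.

The posterior probability of $C_k=0$ is $\pi(\Lambda)$, where $\pi(\lambda)\triangleq p_ke^\lambda/(p_ke^\lambda+1-p_k)$. The mutual information is the mean divergence of the posterior from the prior, that is, $\E\,\varphi(\Lambda(t))$ with
\[
\varphi(\lambda)\triangleq\lambda\pi(\lambda)-\ln(p_ke^\lambda+1-p_k),\qquad
\varphi'(\lambda)=\lambda\pi(\lambda)(1-\pi(\lambda)).
\]
Thus $0\le\varphi(\lambda)\le\lambda^2/8$, and $\varphi(\lambda)\sim\sigma_k^2\lambda^2/2$ as $\lambda\to0$. Being a divergence from the prior, $\varphi$ is also at most $\kappa\triangleq-\ln\min\{p_k,1-p_k\}$. Therefore \eqref{eq:point} holds unchanged, \eqref{eq:dom} holds with an extra factor $\max\{1,\kappa\}$, and Theorem~\ref{th:bit} remains valid. By orthonormality,
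\[
\alpha=\frac1{\Es}\sum_{k=0}^{m-1}\|\mb{v}_k\|^2=1-\frac1{\Es}\E\Bigl\|\mb{X}-\sum_{k=0}^{m-1}Q_k\mb{v}_k\Bigr\|^2 .
\]
Hence $\alpha=1$ exactly when $\mb{X}$ is a linear combination of the $Q_k$ with vector coefficients. These combinations are the zero-mean affine functions of the bits.
\end{IEEEproof}

\section{Conclusions}

The hypercube theorem was derived from the definition of the BICM capacity by differentiating each L-value once. To first order, the demapper applies to bit $k$ a filter matched to $\mb{H}\circ\mb{v}_k$, which recovers the share $\|\mb{v}_k\|^2/\Es$ of the optimal slope. The shares add up to one exactly when the symbols are linear in their signed bits. The argument treats all labelings alike, requires only a second moment of the fading, and applies equally to biased bits.

\appendix[Order of the Remainder]

Assume that all moments of $\|\mb{H}\|$ are finite, which follows from the tail condition in \cite[Sec.~II-D]{AA}. Use \eqref{eq:L} and \eqref{eq:phi} to define $F(t)\triangleq\E\,\varphi(\Lambda(t))$ for $-1<t<1$. The derivatives of each positive order of $\varphi$, and of the function $[a_i]\mapsto\ln\sum_ie^{a_i}$, are bounded. By the chain rule, the first four derivatives of $\varphi(\Lambda(t))$ are then bounded, uniformly in $t$, by a polynomial in $D$ and $\|\mb{W}\|$. Hence $F$ is four times continuously differentiable. It is even, because $a_i(t)$ is invariant under $(t,\mb{W})\mapsto(-t,-\mb{W})$, and $F(0)=0$. Taylor's theorem gives $F(t)=F''(0)t^2/2+O(t^4)$. Summing over $k$, we obtain $\mathsf{I}^\mathrm{BI}=\alpha\,\SNR+O(\SNR^2)$.

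\end{document}
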